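# Bounds on Large Scale Excitations in Spin Glasses at Finite Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove two inequalities for the Ising spin glass with Gaussian couplings, valid in any dimension $d$ and at any nonzero temperature. Both bound the probability of a system-size excitation, multiplied by its surface-to-volume ratio, through a comparison with the infinite system. They test the "TNT" picture, in which such excitations cost a finite energy ($\theta'=0$) and have surface dimension $d_s<d$, while compact droplets have an energy exponent $\theta>0$. Suppose compact droplets scale in this way. If enlarging the sample leaves a macroscopic window unaffected with nonzero probability, then $\theta'\ge\theta/2$, so the picture cannot hold at large sizes. It also fails if, instead, finite size corrections to free energies are of order $L^\theta$. With neither assumption, $\theta'=0$ requires $d-d_s\ge\theta/(d-1+\theta)$.

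## I. Introduction

The low temperature phase of the short range Ising spin glass is still disputed. The dispute turns on the energy and the surface dimension $d_s$ of excitations that reverse a finite fraction of a sample of size $L$. In the droplet picture [1] the energy grows as $L^\theta$ and $d_s<d$. With replica symmetry breaking (RSB) [2] the energy stays finite and $d_s=d$.

Krzakala and Martin (KM) [3] and Palassini and Young (PY) [4] proposed a third possibility, called TNT for its trivial link overlap and non-trivial spin overlap. System-size excitations have $d_s<d$, but their energy is governed by a second exponent, $\theta'=0$. The exponent $\theta>0$ still describes changes of boundary conditions and, as KM make explicit, compact droplets. Katzgraber, Palassini and Young (KPY) [5] tested this by Monte Carlo simulation, for $L\le8$ in 3D and $L\le5$ in 4D. They found a size-independent weight at zero spin overlap, and a link overlap variance that falls as a power of $L$. Both findings fit TNT. They left open whether this behavior persists at larger sizes.

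The question has stayed open. Larger simulations [6,7] favor RSB, but rest on extrapolation. Scaling arguments attribute the TNT data to a crossover [8]. Newman and Stein proved that TNT interfaces must leave any fixed window as $L\to\infty$ [9], which does not exclude them, and they have recently listed TNT among four scenarios not known to be inconsistent [10]. Chatterjee [11] proved that some system-size excitations have an energy much smaller than their surface. We know of no rigorous argument that bounds $\theta'$ from below in terms of $\theta$.

In this paper we give two such arguments. Theorem 1 compares two samples that share the couplings in a window. It shows that if their equilibrium states agree there with nonzero probability, then their link overlaps fluctuate by comparable amounts. Theorem 2 bounds the same fluctuations by the response of the infinite system to a coupling between replicas. Both hold for every size, with no assumption about the phase. Scaling assumptions enter only in the corollaries, where they are stated explicitly.

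The physical idea is a sum rule. The mean link overlap is tied to the energy, which hardly depends on the boundary. If large clusters lower the overlap with finite probability, it must lie above its mean wherever no such cluster passes. A window that does not feel the boundary would show the same excess in an infinite system, where compact droplets are too rare to account for it. The obstacle to a proof is that the excess might be confined to those samples that do feel the boundary. A convexity property of the disorder rules this out.

We take
$$
\mathcal H=-\sum_b J_b\sigma_b,\qquad \sigma_b=S_iS_j\ \text{ for } b=\langle i,j\rangle ,
\tag{1}
$$
with $S_i=\pm1$ and independent Gaussian $J_b$ of mean zero and variance one. Unless stated otherwise the lattice is periodic, with side $L\ge3$, $N=L^d$ sites and $N_b=dN$ bonds. The temperature $T=1/\beta>0$ is fixed. We write $\langle\cdots\rangle_T$ for the thermal average, $[\cdots]_{av}$ for the disorder average, and $\mathsf E$ for both together. Constants $c,C>0$ do not depend on any length.

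The spin and link overlaps of two replicas are
$$
q=\frac1N\sum_iS_i^{(1)}S_i^{(2)},\qquad q_l=\frac1{N_b}\sum_b\sigma_b^{(1)}\sigma_b^{(2)} .
\tag{2}
$$
Put $\bar q_L=\mathsf E\,q_l$. For a fixed $q_\circ$ (KPY use $0.2$) define
$$
P_L=\mathrm{Prob}(|q|\le q_\circ),\qquad s_L=\bar q_L-\mathsf E\big(q_l\,\big|\,|q|\le q_\circ\big).
\tag{3}
$$
The exponents under test are those in $P_L\sim L^{-\theta'}$ and $s_L\sim L^{-(d-d_s)}$. By "$\theta'\ge u$" we mean $P_L\le CL^{-u}$. Since $q_l-\bar q_L$ has mean zero,
$$
P_L\,|s_L|\le\tfrac12M_L,\qquad M_L\equiv\mathsf E\,|q_l-\bar q_L| .
\tag{4}
$$
It is therefore enough to bound $M_L$.

## II. Equilibrium

In this section the model may be defined on any finite graph. A *window* $\Lambda$ is a set of $n\ge1$ bonds. We write
$$
Q=\sum_{b\in\Lambda}\sigma_b^{(1)}\sigma_b^{(2)},\qquad \bar Q=\mathsf E\,Q,\qquad \Delta=\mathsf E\,|Q-\bar Q| .
\tag{5}
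$$

Use the first replica to fix the gauge, setting $x_b=J_b\sigma_b^{(1)}$ on every bond of the graph. Both the Gaussian density and the partition function $Z$ are gauge invariant. Hence $x$ is independent of $S^{(1)}$ and has density $\nu=e^{-V}$, where
$$
V(x)=\tfrac12|x|^2-\beta\sum_bx_b+\ln Z(x)+\text{const}.
\tag{6}
$$
Given $x$, the configuration $S^{(1)}S^{(2)}$ has the Gibbs distribution for couplings $x$. We denote this average by $\langle\cdots\rangle_x$.

Because $\ln Z$ is convex, the Hessian of $V$ is at least the identity. This log-concavity has recently been exploited for mean field models [12]. We use it through two classical results.

- *Brascamp–Lieb* [13]. If the Hessian of $V$ is at least the identity, then $\mathrm{Var}\,F\le\mathsf E|\nabla F|^2$ under $e^{-V}$.
- *Prékopa* [14]. If $F(x,h)\ge0$ is jointly log-concave, then $\int F(x,h)\,dx$ is log-concave in $h$.

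Let $e$ be the vector equal to $1$ on $\Lambda$ and $0$ elsewhere, and let $X=e\cdot x$. Define
$$
D=e\cdot\nabla V=X-\beta\big(n-\langle Q\rangle_x\big).
\tag{7}
$$
Integration by parts gives $\mathsf E(DF)=\mathsf E(e\cdot\nabla F)$ for smooth $F$ that is bounded and has a bounded gradient. The choice $F=1$ yields
$$
\mathsf E X=\beta(n-\bar Q).
\tag{8}
$$
This is the identity that KPY use to test equilibration. It goes back to Bray and Moore [15]. Combining it with Eq. (7) and the Brascamp–Lieb inequality,
$$
D=(X-\mathsf EX)+\beta\big(\langle Q\rangle_x-\bar Q\big),\qquad \mathrm{Var}\,X\le n .
\tag{9}
$$

The first lemma shows that $D$ measures the fluctuations of the overlap. Its proof is an integration by parts of the kind used by Ghirlanda and Guerra [16].

**Lemma 1.** *For every window,*
$$
\mathsf E|D|\le\beta\Delta+\sqrt n,\qquad \beta\Delta\le2\,\mathsf E|D|+\sqrt n .
\tag{10}
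$$

*Proof.* The first bound follows from Eq. (9) and Jensen's inequality. For the second, take $F=\langle\chi\rangle_x$ with $\chi=\mathrm{sgn}(Q-\bar Q)$. Then
$$
e\cdot\nabla F=\beta\langle(Q-\bar Q)\chi\rangle_x-\beta\big(\langle Q\rangle_x-\bar Q\big)F .
$$
Average this, integrate by parts and use Eq. (9):
$$
\beta\Delta=\mathsf E\Big\{\big[D+\beta(\langle Q\rangle_x-\bar Q)\big]F\Big\}
=\mathsf E\Big\{\big[2D-(X-\mathsf EX)\big]F\Big\}.
$$
Since $|F|\le1$, the claim follows. ∎

The shift $x\to x+he$ changes each coupling in the window by $h$ in favor of the first replica. We measure its effect on the ensemble by
$$
A(h)=\int\min\{\nu(x),\nu(x+he)\}\,dx .
\tag{11}
$$

**Lemma 2.** *For every $h\ge0$,*
$$
A(h)\le\exp\big(-\tfrac12h\,\mathsf E|D|\big).
\tag{12}
$$

*Proof.* The integrand in Eq. (11) is a minimum of two functions that are log-concave in $(x,h)$, so it is log-concave too. By Prékopa's theorem $\ln A$ is concave. Also
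$$
1-A(h)=\tfrac12\int|\nu(x+he)-\nu(x)|\,dx .
$$
The density $\nu$ is smooth with an integrable gradient. Hence $A(0)=1$, and the right derivative of $A$ at zero is $-\frac12\int|e\cdot\nabla\nu|\,dx=-\frac12\mathsf E|D|$. A concave function lies below its tangent. ∎

Thus if the overlap fluctuates strongly on average, no finite fraction of the ensemble can be insensitive to the shift.

## III. Results

### A. Windows

Consider two systems of the form (1), on any two finite graphs, and mark the second with a tilde. They both contain the bonds of $\Lambda$ and have the same couplings there. Their remaining couplings, collectively $\omega$, may be shared or not, but are independent of those in $\Lambda$.

For given couplings, let $\mu(\tau)$ and $\tilde\mu(\tau)$ be the two Gibbs probabilities that $\sigma_b=\tau_b$ for all $b\in\Lambda$. For $K\ge0$ define
$$
O_K=\Big[\sum_\tau\min\{\tilde\mu(\tau),\,e^K\mu(\tau)\}\Big]_{av}.
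\tag{13}
$$
The quantity $O_0$ is one minus the mean total variation distance between the two window states. It is the largest probability with which they can be made to coincide. For $K>0$, patterns also count in full if they cost up to $KT$ more free energy in the first system than in the second.

**Theorem 1.** *For every $K\ge0$ with $O_K>0$,*
$$
\Delta\le\frac4{O_K}\Big(K+\ln\frac2{O_K}\Big)\big(\tilde\Delta+T\sqrt n\big)+T\sqrt n .
\tag{14}
$$

*Proof.* Fix $\omega$ and $\tau$, and write the couplings in the window as $J_\Lambda=y+t\tau$ with $y\cdot\tau=0$. With $\rho$ the Gaussian density of $J_\Lambda$, define two functions of $t$,
$$
f(t)=\rho(y+t\tau)\,\mu(\tau),\qquad \tilde f(t)=\rho(y+t\tau)\,\tilde\mu(\tau).
$$
Let $\mathcal S$ denote the sum over all such lines: the average over $\omega$, the sum over $\tau$, and $\sqrt n\int dy$. Then $\mathcal S\int f\,dt$ averages over the couplings and over the window pattern of the first replica. The same holds for $\tilde f$ in the second system.

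Every configuration with pattern $\tau$ has Boltzmann weight $e^{\beta nt}$ times a factor independent of $t$. So if $\tau$ can occur,
$$
\ln\mu(\tau)=\beta nt-\ln Z(t)+\text{const},
$$
and otherwise $f\equiv0$. Hence $f$ is log-concave, and so is $\tilde f$. In particular each is unimodal and vanishes at infinity.

We need three identities:
$$
\mathcal S\int\min\{\tilde f,e^Kf\}\,dt=O_K,
\tag{15}
$$
$$
\mathcal S\int\min\{f(t),f(t+h)\}\,dt=A(h),
\tag{16}
$$
$$
\mathcal S\,\max_t\tilde f=\tfrac12\,\mathsf E|\tilde D| .
\tag{17}
$$
Equation (15) is the definition (13). For Eq. (16), gauge invariance gives
$$
\frac{f(t+h)}{f(t)}=e^{-hX-nh^2/2+\beta nh}\,\frac{Z(x)}{Z(x+he)}=\frac{\nu(x+he)}{\nu(x)} ,
$$
so both sides equal $\mathsf E\min\{1,\nu(x+he)/\nu(x)\}$. For Eq. (17), unimodality gives $\max\tilde f=\frac12\int|d\tilde f/dt|\,dt$, and $d\ln\tilde f/dt=-\tilde D$.

Now work on a single line and put $m=e^{-K}\max\tilde f$. For each $z>0$ the set $\{t:f(t)>z\}$ is an interval, of length $\ell(z)$ say. It meets its translate by $h$ in a length $\max\{\ell(z)-h,0\}$. Therefore
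$$
\begin{aligned}
\int\min\{f(t),f(t+h)\}\,dt
&\ge\int_0^m\big(\ell(z)-h\big)\,dz\\
&=\int\min\{f,m\}\,dt-hm\\
&\ge e^{-K}\Big(\int\min\{e^Kf,\tilde f\}\,dt-h\max\tilde f\Big).
\end{aligned}
$$
Applying $\mathcal S$ and Eqs. (15)–(17),
$$
A(h)\ge e^{-K}\big(O_K-\tfrac12h\,\mathsf E|\tilde D|\big).
\tag{18}
$$
Choose $h=O_K/\mathsf E|\tilde D|$, so that $A(h)\ge\frac12e^{-K}O_K$. Lemma 2 then gives
$$
\mathsf E|D|\le\frac2{O_K}\Big(K+\ln\frac2{O_K}\Big)\,\mathsf E|\tilde D| .
\tag{19}
$$
Finally, apply the second bound of Lemma 1 to the first system, and the first bound to the second system. ∎

We apply this with the periodic sample of side $L$ as the first system. The second is a periodic sample of side $\tilde L>L$ with the same couplings on the bonds inside the cube $\{1,\dots,L\}^d$. The window consists of the $n=dR^{d-1}(R-1)$ bonds inside a central cube of side $R$, where $2\le R\le L$. Define
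$$
\delta(R)=\limsup_{\tilde L\to\infty}\tilde\Delta/n,\qquad O_K(R,L)=\liminf_{\tilde L\to\infty}O_K .
\tag{20}
$$
Here $\delta(R)$ is the fluctuation of the window link overlap in the infinite system, and does not depend on $L$.

In the first system, $q_l$ is the average of $Q/n$ over all translates of the window, so $M_L\le\Delta/n$. The right side of Eq. (14) decreases with $O_K$, so we may let $\tilde L\to\infty$. With $O=O_K(R,L)$, Eq. (4) becomes
$$
2P_L|s_L|\le M_L\le\frac4O\Big(K+\ln\frac2O\Big)\Big(\delta(R)+\frac T{\sqrt n}\Big)+\frac T{\sqrt n}.
\tag{21}
$$
No assumption has been made so far.

**Corollary 1.** *Suppose that, for all large sizes:*

1. *$|s_L|\ge cL^{-(d-d_s)}$;*
2. *$\delta(R)\le CR^{-\mu_b/2}$, where $\mu_b=\theta+2(d-d_s)$ and $\mu_b\le d$;*
3. *$O_0(R,L)\ge c$ for some $R\ge cL^\gamma$, where $0<\gamma\le1$.*

*Then $\theta'\ge\gamma\mu_b/2-(d-d_s)$. In particular, for $\gamma=1$,*
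$$
P_L\le CL^{-\theta/2}.
\tag{22}
$$

*Proof.* Put $K=0$ in Eq. (21), and use $n^{-1/2}\le CR^{-d/2}\le CR^{-\mu_b/2}$. ∎

Assumption 1 says that the system-size excitations have surface dimension $d_s$.

Assumption 2 is droplet scaling in the infinite system. Droplets of size $R$ are excited with probability $TR^{-\theta}$ and change $Q/n$ by $R^{-(d-d_s)}$. They give a variance of order $R^{-\mu_b}$ [17], and $\delta(R)$ is at most its square root. This is the estimate used by KPY, with $\theta$ in place of $\theta'$. The power law is not essential. For $\gamma=1$ and $d_s>d/2$, Eq. (21) gives $P_L\to0$ whenever $\delta(R)=o(R^{-(d-d_s)})$.

Assumption 3 with $\gamma=1$ is what self-similar domain walls with $d_s<d$ predict. A wall induced by the boundary then meets the window with probability of order $(R/L)^{d-d_s}$, which is small if $R/L$ is a small constant. It suffices to assume such a bound on the mean total variation distance under a doubling of the size, because successive doublings sum to a geometric series. Simulations with small windows support this behavior [18,19], although the interpretation is contested [20].

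The bound can be sharpened if one also accepts the droplet count for the first absolute moment. Droplets larger than $r$ contribute $r^{-(\theta+d-d_s)}$ to $\delta(R)$, and smaller ones contribute $(r^{2d_s-d-\theta}/R^d)^{1/2}$. The two balance at $r^{d+\theta}=R^d$. Inserting this scaling estimate in Eq. (21), with $\gamma=1$, gives
$$
\theta'\ge\frac{\theta d_s}{d+\theta}.
\tag{23}
$$

Equation (21) can also be read backwards. If assumptions 1 and 2 hold and $P_L\ge c$, then $O_K(R,L)\to0$ whenever $R$ is proportional to $L$ and $K=o(L^{\theta/2})$. TNT thus requires enlarging the sample to disturb every macroscopic window, with probability tending to one.

### B. Coupled Replicas

The second inequality does not refer to windows. Following Refs. [17,21], couple two replicas through their link overlap with a strength $0<\epsilon\le1$, and define
$$
\varphi_L(\beta)=\frac{[\ln Z]_{av}}{N_b},\qquad
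\psi_L(\epsilon)=\frac{\big[\ln\langle e^{\epsilon N_bq_l}\rangle_T\big]_{av}}{N_b}.
\tag{24}
$$

The usual surface estimate shows that these have limits. Deleting a bond changes $\ln Z$ by at most $\beta|J_b|$. It changes the logarithm of the coupled partition function by at most $2\beta|J_b|+\epsilon$. Periodic samples of sides $L$ and $kL$ both reduce to free cubes of side $L$ when a fraction $1/L$ of the bonds is deleted. Since $[|J_b|]_{av}\le1$,
$$
|\varphi_L-\varphi_{kL}|\le\frac{2\beta}L,\qquad|\psi_L-\psi_{kL}|\le\frac{8\beta+2\epsilon}L .
$$
Comparing two sizes through their product shows that both sequences are Cauchy. Call the limits $\varphi$ and $\psi$.

Let $B_L$ be the total finite size correction, defined as $N_b$ times the larger of
$$
\sup_{0<\epsilon\le1}|\psi_L-\psi|\qquad\text{and}\qquad\sup_{\beta\le\beta_1\le\beta+1}|\varphi_L(\beta_1)-\varphi(\beta_1)| .
$$
Letting $k\to\infty$ above gives
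$$
B_L\le(8\beta+2)\,d\,L^{d-1}.
\tag{25}
$$

Now take $\Lambda$ to be the set of all bonds. Equations (8) and (9) give $\varphi_L'=\beta(1-\bar q_L)$ and $0\le\varphi_L''\le\mathrm{Var}\,X/N_b\le1$. Hence $\varphi$ and $\beta^2/2-\varphi$ are both convex, and $\varphi$ is differentiable. Put $\bar q=1-T\varphi'(\beta)$ and
$$
G(\epsilon)=\psi(\epsilon)/\epsilon-\bar q .
\tag{26}
$$
This is the rise of the mean link overlap in the infinite system, averaged over couplings between $0$ and $\epsilon$.

**Theorem 2.** *There is a constant $C$, depending only on $T$, such that for all $L$ and all $0<\epsilon\le1$,*
$$
M_L\le4G(\epsilon)+C\Big(\epsilon+\frac{1+B_L}{\epsilon N_b}\Big).
\tag{27}
$$

*Proof.* Take $n=N_b$ and $h=T\epsilon$, and let $G_L=\psi_L/\epsilon-\bar q_L$. By Eqs. (6) and (8), the relative entropy of $\nu$ with respect to its shift is
$$
I=\mathsf E\big[V(x+he)-V(x)\big]=\tfrac12nh^2+\mathsf E\ln\big\langle e^{\epsilon(Q-\bar Q)}\big\rangle_x .
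$$
Jensen's inequality for the average over the first replica gives
$$
I\le\tfrac12nh^2+n\epsilon\,G_L .
$$
The Bretagnolle–Huber inequality [22] states that two probability densities with relative entropy $I$ satisfy $\int\min\{p_1,p_2\}\ge\frac12e^{-I}$. Together with Lemma 2 it gives $\frac12h\,\mathsf E|D|\le I+\ln2$. Since $\Delta=nM_L$ here, Lemma 1 yields
$$
M_L\le4G_L+2T^2\epsilon+\frac{4\ln2}{\epsilon N_b}+\frac T{\sqrt{N_b}} .
\tag{28}
$$

It remains to compare $G_L$ with $G$. Let $u,w$ be the functions $\varphi_L,\varphi$ in either order. Both are convex, with derivatives that are 1-Lipschitz, so
$$
u'(\beta)\le\frac{u(\beta+\epsilon)-u(\beta)}\epsilon\le w'(\beta)+\frac\epsilon2+\frac{2B_L}{\epsilon N_b}.
$$
Therefore
$$
|G_L-G|\le\frac{T\epsilon}2+\frac{(1+2T)B_L}{\epsilon N_b}.
$$
Insert this in Eq. (28), and use $2N_b^{-1/2}\le\epsilon+1/(\epsilon N_b)$. ∎

Drossel *et al.* [17] derived the droplet prediction for $G$. The coupling suppresses droplets whose surface exceeds $1/\epsilon$, so that
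$$
G(\epsilon)\le C\epsilon^\lambda,\qquad\lambda=\frac{\theta+d-d_s}{d_s}.
\tag{29}
$$

**Corollary 2.** *Suppose that assumption 1 of Corollary 1 holds, that Eq. (29) holds with $\lambda\le1$, and that $B_L\le CL^\kappa$ with $0\le\kappa\le d-1$. Then*
$$
\theta'+d-d_s\ge(d-\kappa)\,\frac{\theta+d-d_s}{d+\theta}.
\tag{30}
$$

*Proof.* Take $\epsilon=L^{-(d-\kappa)/(1+\lambda)}$ in Eq. (27). Every term is then at most $C\epsilon^\lambda$. Use Eq. (4) and $\lambda/(1+\lambda)=(\theta+d-d_s)/(d+\theta)$. ∎

Two values of $\kappa$ are of interest. The value $\kappa=d-1$ is always allowed, by Eq. (25). It shows that $\theta'=0$ requires
$$
d-d_s\ge\frac\theta{d-1+\theta}.
\tag{31}
$$

The value $\kappa=\theta$ expresses the premise that a change of boundary conditions alters free energies by $L^\theta$. Corrections of this size are expected for the ground state energy of periodic samples [23]. For coupled replicas this is an assumption. It gives
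$$
\theta'\ge\frac{\theta\,[\,d-\theta-2(d-d_s)\,]}{d+\theta},
\tag{32}
$$
which is positive whenever $\mu_b<d$.

### C. Three Dimensions

KPY take $\theta\simeq0.2$ and, assuming $\theta'=0$, obtain $d-d_s=0.38\pm0.02$. Their fits at three temperatures give $\theta'=0.01\pm0.05$, $0.02\pm0.02$ and $-0.01\pm0.02$.

With these values of $\theta$ and $d_s$, Eq. (22) requires $\theta'\ge0.10$. The sharper estimate (23) gives $0.16$, and Eq. (32) gives $0.13$. Under either set of assumptions, $P_L$ must eventually decay.

There is considerable room in the assumptions. To exclude $\theta'=0$ by Corollary 1, it is enough that windows of side $L^{0.8}$ be unaffected with nonzero probability. To exclude it by Corollary 2, any $\kappa<0.9$ is enough. The bound (31), which needs neither, is satisfied by the 3D data.

### D. Four Dimensions

Here KPY take $\theta\simeq0.7$ and obtain $d-d_s=0.17\pm0.03$. Their fits give $\theta'=0.10\pm0.12$, $0.08\pm0.09$ and $0.17\pm0.06$.

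Equation (22) requires $\theta'\ge0.35$, while Eqs. (23) and (32) give $0.57$ and $0.44$. Unaffected windows of side $L^{1/3}$ already exclude $\theta'=0$.

The bound (31) now reads $d-d_s\ge0.19$. The central value of KPY violates it, so this set of exponents cannot be asymptotic, whatever the boundary does. The violation is within their error bar, however, and the PY value $0.21\pm0.01$ satisfies the bound. A clear exclusion in 4D therefore still needs one of the two further assumptions.

## IV. Conclusions

We have proved that a periodic sample cannot have much larger link overlap fluctuations than a window of the infinite system, unless the boundary almost always changes the state in that window. Independently, these fluctuations are bounded by the bulk response to a replica coupling and by the finite size correction to the free energy.

It follows that the picture favored by the data of KPY conflicts with its own natural premises. System-size excitations of finite energy and surface dimension $d_s<d$ cannot coexist with compact droplets of exponent $\theta>0$ and with self-similar domain walls that leave macroscopic holes. Under those premises the crossover that KPY mention as a possibility must occur.

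The two theorems are unconditional, but the exclusion of TNT is not. We have not proved the scaling assumptions of the corollaries. A variant of TNT could survive if the boundary disturbed every window larger than some power $L^\gamma$ with $\gamma<1$, and also produced free energy corrections far larger than $L^\theta$. One could instead give up $\theta>0$ for compact droplets, but in the usual scaling theory that means giving up order at finite temperature. Our results do not decide between the droplet and RSB pictures, both of which are consistent with the inequalities.
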